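\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Toeplitz calculus on Landau levels]{An elementary proof of the Berezin-Toeplitz calculus on higher Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kordyukov's theorems on Toeplitz operators associated with a Landau level of the Bochner Laplacian on a compact symplectic manifold. These are the product and commutator formulas for an arbitrary level, and the complete expansion of the product, with bidifferential coefficients, for a level of multiplicity one. No information on the Schwartz kernel of the spectral projection is needed. The proof rests on the commutation relations between covariant derivatives and on the positivity of the Laplacian. The same two facts yield the clustering of the spectrum.
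\end{abstract}


\maketitle

\section{Introduction}

The purpose of this paper is to derive the Toeplitz calculus of Kordyukov \cite{Kor-BT} directly from commutation relations. The setting is as follows. Let $(X,\mathbf B)$ be a closed symplectic manifold of dimension $2n$, and let $L$ be a Hermitian line bundle with a Hermitian connection whose curvature satisfies $iR^L=\mathbf B$. Fix a Riemannian metric $g^{TX}$ and a Hermitian vector bundle $E$ with a Hermitian connection of curvature $R^E$. For each integer $p\geq1$ these data determine the Bochner Laplacian
\[
\Delta^{L^p\otimes E}=\big(\nabla^{L^p\otimes E}\big)^*\nabla^{L^p\otimes E}.
\]

Define $B\in C^\infty(X,\End(TX))$ by $\mathbf B(u,v)=g^{TX}(Bu,v)$. Throughout the paper, its eigenvalues $\pm ia_1,\dots,\pm ia_n$, where $a_j>0$, are assumed to be \emph{constant on $X$}. The Landau levels are the points of the discrete set
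\[
\Sigma=\Big\{\Lambda_{\mathbf k}=\sum_{j=1}^n(2k_j+1)a_j\;:\;\mathbf k\in\ZZ_+^n\Big\}.
\]
In any bounded interval, the eigenvalues of $p^{-1}\Delta^{L^p\otimes E}$ approach $\Sigma$ as $p\to\infty$. This is known \cite{FT,Kor-spec,Ch-spec} and will be proved again in Proposition~\ref{p:clusters}.

Fix $\Lambda\in\Sigma$ and a bounded open interval $I\ni\Lambda$ with $\bar I\cap\Sigma=\{\Lambda\}$. Let $P_{p,\Lambda}$ be the spectral projection of $p^{-1}\Delta^{L^p\otimes E}$ for $I$. For large $p$ the choice of $I$ is immaterial. Put
\[
T_{f,p}=P_{p,\Lambda}fP_{p,\Lambda},\qquad f\in C^\infty(X,\End(E)).
\]
For scalar functions, the Hamiltonian vector field and the Poisson bracket are given by $\mathbf B(\xi_f,\cdot)=df$ and $\{f,g\}=\xi_fg$, as in \cite{MM}. Remainders are measured in the operator norm on $L^2(X,L^p\otimes E)$.

\begin{thm}\label{t:comm}
For any $\Lambda\in\Sigma$ and $f,g\in C^\infty(X,\End(E))$,
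\begin{equation}\label{e:prod}
T_{f,p}T_{g,p}=T_{fg,p}+\cO(p^{-1}).
\end{equation}
For $f,g\in C^\infty(X)$,
\begin{equation}\label{e:comm}
[T_{f,p},T_{g,p}]=ip^{-1}T_{\{f,g\},p}+\cO(p^{-2}).
\end{equation}
\end{thm}

The multiplicity of $\Lambda$ is the cardinality of $\cK_\Lambda=\{\mathbf k\in\ZZ_+^n:\Lambda_{\mathbf k}=\Lambda\}$. When it equals one, the product can be expanded to all orders.

\begin{defn}\label{d:Toeplitz}
A sequence of bounded operators $T_p=P_{p,\Lambda}T_pP_{p,\Lambda}$ is called a \emph{Toeplitz operator} if there are sections $g_l\in C^\infty(X,\End(E))$ such that $T_p=\sum_{l<N}p^{-l}T_{g_l,p}+\cO(p^{-N})$ for every $N$.
\end{defn}

\begin{thm}\label{t:algebra}
Suppose that $\Lambda$ has multiplicity one. There are unique bidifferential operators $C_r$, $r\geq 0$, such that, for all $f,g\in C^\infty(X,\End(E))$ and all $N$,
\begin{equation}\label{e:exp}
T_{f,p}T_{g,p}=\sum_{r=0}^{N-1}p^{-r}T_{C_r(f,g),p}+\cO(p^{-N}).
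\end{equation}
They satisfy $C_0(f,g)=fg$ and, for $f,g\in C^\infty(X)$,
\begin{equation}\label{e:C1}
C_1(f,g)-C_1(g,f)=i\{f,g\}.
\end{equation}
Toeplitz operators form an algebra, and the formal product $\sum_r\hbar^rC_r$ is associative.
\end{thm}

These are the two main theorems of \cite{Kor-BT}. In the December 2020 version of that paper, the remainder in \eqref{e:comm} is printed as $\cO(p^{-1/2})$, while the argument gives $\cO(p^{-3/2})$. The remainder $\cO(p^{-2})$ appears, for almost K\"ahler metrics, in the independent work of Charles \cite{Ch-Landau}.

Quantization by Toeplitz operators originates with Berezin \cite{Berezin}. On compact K\"ahler manifolds it was established by Bordemann, Meinrenken and Schlichenmaier \cite{BMS} by means of the microlocal theory of \cite{BG}. Ma and Marinescu \cite{MM} based the calculus on the off-diagonal expansion of the Bergman kernel. Their method was applied in \cite{ILMM,Kor18} to the lowest cluster of the Bochner Laplacian, which was found by Guillemin and Uribe \cite{GU}. Both existing treatments of the higher levels proceed in two stages. One first expands the Schwartz kernel of $P_{p,\Lambda}$ to all orders \cite{Kor-spec,Ch-spec}. One then develops a calculus of such kernels and identifies the Toeplitz operators within it \cite{Kor-BT,Ch-Landau}. Kernel asymptotics also underlie the recent work \cite{Faure,ILMM26} on non-compact manifolds.

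Our proof needs neither stage. Write $H=p^{-1}\Delta^{L^p\otimes E}$ and $P=P_{p,\Lambda}$. A telescoping identity shows that, to any order, $PgP=GP$ for a \emph{differential} operator $G$. Thus $T_{f,p}T_{g,p}=PfGP$ to the same order, and it remains to remove the derivatives from $fG$. To do so, we replace $P$ by a polynomial in $H$ and put creation and annihilation operators in normal order. What is left at leading order is a multiplication operator, together with terms that would lower the energy below zero. The latter are of higher order because $H\geq0$. The only analytic facts taken for granted are the spectral theorem and the existence of an orthonormal basis of smooth eigensections of $H$, with eigenvalues tending to infinity. The method gives no pointwise information on kernels. In particular, we neither use nor recover the kernel characterization of Toeplitz operators through which Theorem~\ref{t:algebra} is proved in \cite{Kor-BT}.

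Several ingredients have earlier sources. The use of positivity is Dirac's argument for the harmonic oscillator. Compressions of products of covariant derivatives to a Landau level, and their description by creation and annihilation operators, are studied by Charles \cite{Ch-Landau}. His symbol calculus, obtained from kernel expansions, is the closest precedent for Proposition~\ref{p:reduction}. Normally ordered differential operators on $L^p$ also occur in Karabegov's formal model \cite{Karabegov}. The proof of \eqref{e:comm} uses the Kostant-Souriau operators \cite{Kostant,Souriau}, which were related to Toeplitz operators by Tuynman \cite{Tuynman} and used for remainder estimates by Charles and Polterovich \cite{CP}. For the kernel of a Dirac operator on a K\"ahler manifold, the first terms of the product were derived from the spectral gap in \cite{Hawkins,AIK}.

Section~\ref{s:algebra} contains the algebraic preliminaries. In Section~\ref{s:spectral} we locate the spectrum and describe how $P$ acts on differential operators. Theorem~\ref{t:comm} is proved in Section~\ref{s:composition} and Theorem~\ref{t:algebra} in Section~\ref{s:simple}.

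\section{Algebra of differential operators}\label{s:algebra}

We begin with two conventions, which will replace all bookkeeping in the proof of Theorem~\ref{t:algebra}.

First, our families of operators on $L^p\otimes E$ are indexed by
\[
h=\pm p^{-1/2},\qquad p=1,2,\dots,
\]
with \emph{both signs allowed}. The notation $\cO(h^N)$ means that the norm is at most $C|h|^N$. The operators $H=h^2\Delta^{L^p\otimes E}$, $P=P_{p,\Lambda}$ and $T_f=T_{f,p}$ are even in $h$.

Second, the algebra of coefficients $\cC$ is one of the following two algebras. For Theorem~\ref{t:comm}, it is $C^\infty(X,\End(E))$. For Theorem~\ref{t:algebra}, it is the algebra of \emph{differential polynomials} in two variable sections $f,g$ of $\End(E)$. These are the finite sums of products of fixed smooth sections of $\End(E)$ and of covariant derivatives of $f$ and $g$, of any order $\geq 0$, along fixed vector fields. In this case, each identity or estimate is meant to hold for every pair $(f,g)$, with constants depending on the pair. In both cases $\cC$ contains $C^\infty(X,\End(E))$ and is stable under covariant differentiation, and its elements do not depend on $h$. This section and the next apply to both.

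\begin{defn}
Let $\cD$ be the algebra generated by $h$, by $\cC$, and by the operators $D_Y=h\nabla^{L^p\otimes E}_Y$, where $Y$ is a smooth complex vector field. We write $A\equiv A'$ if $A-A'\in h\cD$. An operator $A\in\cD$ \emph{has weight} $\mu\in\RR$ if $[H,A]\equiv\mu A$.
\end{defn}

The curvature of $L^p\otimes E$ is $-ip\mathbf B+R^E$. Hence, for $c\in\cC$,
\begin{equation}\label{e:rel}
\begin{aligned}
[D_Y,c]&=h\nabla_Yc,\\
[D_Y,D_{Y'}]&=-i\mathbf B(Y,Y')+hD_{[Y,Y']}+h^2R^E(Y,Y').
\end{aligned}
\end{equation}
In particular, modulo $h\cD$, every $D_Y$ commutes with $\cC$ and scalar functions are central. In a local orthonormal frame,
\begin{equation}\label{e:H}
H=-\sum_{j=1}^{2n}\Big(D_{e_j}^2-hD_{\nabla^{TX}_{e_j}e_j}\Big).
\end{equation}
By a partition of unity, $H$ is a finite sum of terms $D_YD_{Y'}$ and $hD_Y$. So $H\in\cD$, and the elements of $\cC$ have weight $0$.

Since the eigenvalues of $B$ are constant, its eigenspaces form smooth subbundles of $TX\otimes\CC$. We can therefore cover $X$ by finitely many open sets $U$ and choose, for each of them, real vector fields $e_1,\dots,e_{2n}$ on $X$ which, over $U$, are orthonormal and satisfy $Be_{2j-1}=a_je_{2j}$ and $Be_{2j}=-a_je_{2j-1}$. The corresponding creation and annihilation operators are
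\[
b_j=-\frac{D_{e_{2j-1}}-iD_{e_{2j}}}{\sqrt{2a_j}},\qquad
b_j^+=\frac{D_{e_{2j-1}}+iD_{e_{2j}}}{\sqrt{2a_j}}.
\]
By \eqref{e:rel} and \eqref{e:H}, the congruences
\[
[b_j^+,b_k]\equiv\delta_{jk},\qquad [b_j,b_k]\equiv[b_j^+,b_k^+]\equiv0,\qquad
H\equiv\sum_{j=1}^na_j(2b_jb_j^++1)
\]
hold after multiplication by any $\chi\in C_c^\infty(U)$.

These commutation relations are the defining relations of the Weyl algebra $W$, which consists of the operators $w=\sum_\beta w_\beta(z)\partial^\beta$ on $\CC[z_1,\dots,z_n]$ with polynomial coefficients. Put $\widehat w=\sum_\beta w_\beta(b)(b^+)^\beta\in\cD$, with a fixed order of the factors in each monomial. As $\chi$ is central modulo $h\cD$, we obtain
\begin{equation}\label{e:hom}
\chi\,\widehat{w_1}\,\widehat{w_2}\equiv\chi\,\widehat{w_1w_2},\qquad
\chi H\equiv\chi\widehat{\cH},\qquad\text{where }\ \cH=\sum_{j=1}^na_j(2z_j\partial_j+1).
\end{equation}
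Note that $\cH z^\beta=\Lambda_\beta z^\beta$.

We call $c\widehat w$ an \emph{elementary operator} if $c\in\cC$ and $c=\chi c$ for some $\chi\in C_c^\infty(U)$. For such an operator and any polynomials $q_1,q_2$, formula \eqref{e:hom} gives
\begin{equation}\label{e:poly}
q_1(H)\,c\widehat w\,q_2(H)\equiv c\,\widehat{w'},\qquad w'=q_1(\cH)\,w\,q_2(\cH).
\end{equation}

For $K\geq0$, let $V_K\subset\CC[z]$ be the span of the finitely many monomials $z^\beta$ with $\Lambda_\beta-\Lambda_0\leq K$.

\begin{lem}\label{l:algebra}
\textup{(i)} Every $A\in\cD$ is congruent to a finite sum of elementary operators.

\textup{(ii)} Every $A\in\cD$ is a finite sum of operators, each of which has a weight. For $A=D_Y$, only the weights $\pm2a_j$ are needed.

\textup{(iii)} If $c\widehat w$ is elementary and $wV_K=0$, then $c\widehat w$ is congruent to a finite sum $\sum_lA_lS_l$, where $A_l,S_l\in\cD$ and $S_l$ has weight $\mu_l<-K$.
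\end{lem}

\begin{proof}
(i) By \eqref{e:rel} and a partition of unity, $A$ is congruent to a sum of products $c(\chi D_{Y_1})\cdots(\chi D_{Y_m})$ with $\chi\in C_c^\infty(U)$ and $c=\chi c$. Each $\chi D_Y$ is a combination of the $b_j$ and $b_j^+$ with coefficients in $C_c^\infty(U)$. Move these coefficients to the left and apply \eqref{e:hom}.

(ii) We have $[\cH,z^\alpha\partial^\beta]=(\Lambda_\alpha-\Lambda_\beta)z^\alpha\partial^\beta$. By \eqref{e:poly}, the elementary operator $c\,b^\alpha(b^+)^\beta$ has weight $\Lambda_\alpha-\Lambda_\beta$. Elements of $h\cD$ have every weight. Both assertions now follow from (i) and its proof.

(iii) Among the $\beta$ with $w_\beta\neq0$, take one for which $\Lambda_\beta$ is smallest. Then $wz^\beta=\beta!\,w_\beta\neq0$, so $z^\beta\notin V_K$. Hence $\Lambda_0-\Lambda_\beta<-K$ whenever $w_\beta\neq0$. The required sum is $\sum_\beta c\,w_\beta(b)\cdot\chi(b^+)^\beta$.
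\end{proof}

\section{Description of the spectral projection}\label{s:spectral}

Fix $K\geq0$, and let $\Pi$ be the spectral projection of $H$ for $[0,K]$.

\begin{lem}\label{l:bound}
For any $A\in\cD$, we have $A\Pi=\cO(1)$ and $\Pi A=\cO(1)$. In particular, $AP=\cO(1)$ and $PA=\cO(1)$.
\end{lem}

\begin{proof}
Choose finitely many vector fields $Y_i$ spanning $TX$ at every point. Let $M_m$ be the maximum of $\|A\Pi\|$ over all products $A$ of at most $m$ operators $D_{Y_i}$, including the empty product. It is finite for each $h$, because the range of $\Pi$ is a finite-dimensional space of smooth sections. If $A'\in\cD$ is a sum of products containing at most $m$ factors $D_Y$ each, then moving the coefficients to the left gives $\|A'\Pi\|\leq CM_m$, with $C$ independent of $h$.

Let $A$ be a product of at most $m$ operators $D_{Y_i}$. By \eqref{e:rel}, $[H,A]$ is a sum of products with at most $m+1$ factors $D_Y$. For a unit vector $u=\Pi u$, the definition of $H$ therefore gives
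\[
\|D_{Y_i}Au\|^2\leq C\langle HAu,Au\rangle
\leq C\big(\|AHu\|+\|[H,A]u\|\big)\|Au\|\leq C'M_{m+1}M_m.
\]
Thus $M_{m+1}\leq C''M_m$. Since $M_0\leq1$, every $M_m$ is bounded in $h$, which proves the first estimate. The second follows by taking adjoints, since $D_Y^*=-D_{\bar Y}-h\operatorname{div}\bar Y$.
\end{proof}

\begin{prop}\label{p:clusters}
There is $C>0$ such that every eigenvalue $\lambda\leq K$ of $H$ satisfies $\dist(\lambda,\Sigma)\leq C|h|$. Consequently,
\begin{equation}\label{e:width}
(H-\Lambda)P=\cO(h).
\end{equation}
\end{prop}

\begin{proof}
Let $q(t)=\prod(t-\nu)$, where $\nu$ runs over the set $\Sigma\cap[0,K+\Lambda_0]$. Then $q(\cH)V_K=0$. A partition of unity, \eqref{e:poly} and Lemma~\ref{l:algebra}(iii) give $q(H)\equiv\sum_lA_lS_l$, with $S_l$ of weight $\mu_l<-K$.

Let $Hu=\lambda u$, where $\|u\|=1$ and $\lambda\leq K$. By Lemma~\ref{l:bound},
\[
(H-\lambda-\mu_l)S_lu=\big([H,S_l]-\mu_lS_l\big)u=\cO(h),
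\]
uniformly in $u$ and $\lambda$. Since $H\geq0$, we have $H-\lambda-\mu_l\geq-K-\mu_l>0$. Hence $S_lu=\cO(h)$. Applying Lemma~\ref{l:bound} once more, we find $q(\lambda)u=\Pi q(H)u=\cO(h)$. The roots of $q$ are simple and lie in $\Sigma$, so $\dist(\lambda,\Sigma)=\cO(h)$.
\end{proof}

\begin{defn}
Let $\cM$ be the space of families $S$ of bounded operators with the following property: for every $N$ there is $A\in\cD$ such that $S=AP+\cO(h^N)$.
\end{defn}

The elements of $\cM$ are $\cO(1)$ by Lemma~\ref{l:bound}. Changing a family for finitely many $h$ does not affect its membership in $h^m\cM$. The next proposition is the main step.

\begin{prop}\label{p:main}
Let $A\in\cD$, and let $\varphi$ be a bounded smooth function on $\RR$.

\textup{(i)} We have $\varphi(H)AP\in\cM$.

\textup{(ii)} If $[H,A]-\mu A\in h^m\cD$ and $\varphi$ is constant near $\Lambda+\mu$, then
\[
\varphi(H)AP-\varphi(\Lambda+\mu)AP\in h^m\cM.
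\]
\end{prop}

\begin{proof}
Suppose that $[H,A]=\mu A+h^mA'$ with $A'\in\cD$, and put $\nu=\Lambda+\mu$. Then
\[
(H-\nu)A=A(H-\Lambda)+h^mA'.
\]
Define bounded smooth functions $\varphi_j$ by $\varphi_0=\varphi$ and
\[
\varphi_j(t)=\varphi_j(\nu)+\varphi_{j+1}(t)(t-\nu).
\]
On smooth sections we then have
\[
\varphi_j(H)A=\varphi_j(\nu)A+h^m\varphi_{j+1}(H)A'+\varphi_{j+1}(H)A(H-\Lambda).
\]
Apply this identity for $j=0,\dots,N-1$, each time to the last term, and multiply by $P$ on the right. The remainder $\varphi_N(H)A(H-\Lambda)^NP$ is $\cO(h^N)$ by Lemma~\ref{l:bound} and \eqref{e:width}. Thus
\begin{equation}\label{e:telescope}
\varphi(H)AP=\sum_{j=0}^{N-1}\Big(\varphi_j(\nu)A+h^m\varphi_{j+1}(H)A'\Big)(H-\Lambda)^jP+\cO(h^N).
\end{equation}

For (i), we show by induction on $N$ that $\varphi(H)AP\in\cD P+\cO(h^N)$ for all $\varphi$ and $A$. The case $N=0$ is Lemma~\ref{l:bound}. For $N\geq1$, Lemma~\ref{l:algebra}(ii) allows us to assume that $A$ has a weight, so that \eqref{e:telescope} holds with $m=1$. By the induction hypothesis, each $\varphi_{j+1}(H)A'(H-\Lambda)^jP$ lies in $\cD P+\cO(h^{N-1})$. These terms enter \eqref{e:telescope} with a factor $h$, which completes the induction.

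In (ii), $\varphi_j(\nu)=0$ for $j\geq1$. Since $N$ is arbitrary, the assertion follows from \eqref{e:telescope} and (i).
\end{proof}

\begin{cor}\label{c:main}
For $A\in\cD$, the following statements hold.
\begin{itemize}
\item[(a)] $PAP\in\cM$.
\item[(b)] If $[H,A]\in h^m\cD$, then $PAP-AP\in h^m\cM$.
\item[(c)] If $A$ has weight $\mu\neq0$, then $PAP\in h\cM$.
\item[(d)] If $A$ has weight $\mu<-\Lambda$, then $AP\in h\cM$.
\end{itemize}
\end{cor}

\begin{proof}
If $\varphi\in C_c^\infty(I)$ equals $1$ near $\Lambda$, then $\varphi(H)=P$ for large $p$ by \eqref{e:width}. Proposition~\ref{p:main} gives (a) and (b). It also gives (c) if $\varphi$ is chosen to vanish near $\Lambda+\mu$. For (d), take instead $\varphi\in C_c^\infty((-\infty,0))$ equal to $1$ near $\Lambda+\mu$, so that $\varphi(H)=0$.
\end{proof}

\section{Products and commutators}\label{s:composition}

In this section $\cC=C^\infty(X,\End(E))$, and $\Lambda$ has any multiplicity.

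\begin{proof}[Proof of Theorem~\ref{t:comm}]
Sections of $\End(E)$ have weight $0$. By Corollary~\ref{c:main}(b), both $(1-P)gP$ and $(1-P)f^*P$ are $\cO(h)$. Hence
\[
T_{fg}-T_fT_g=\big((1-P)f^*P\big)^*(1-P)gP=\cO(h^2),
\]
which is \eqref{e:prod}.

Now let $f,g\in C^\infty(X)$, and consider the Kostant-Souriau operator
\[
Q_f=f+ihD_{\xi_f}.
\]
From \eqref{e:rel} and $\mathbf B(\xi_f,Y)=Yf$ we get
\[
[Q_f,c]=ih^2\nabla_{\xi_f}c,\qquad [Q_f,D_Y]=ih^2D_{[\xi_f,Y]}+ih^3R^E(\xi_f,Y).
\]
Together with $[\xi_f,\xi_g]=\xi_{\{f,g\}}$, these identities imply
\begin{equation}\label{e:KS}
[Q_f,\cD]\subset h^2\cD,\qquad [Q_f,Q_g]=ih^2Q_{\{f,g\}}-h^4R^E(\xi_f,\xi_g).
\end{equation}
By Lemma~\ref{l:algebra}(ii) and Corollary~\ref{c:main}(c), $PD_{\xi_f}P\in h\cM$. By \eqref{e:KS}, Corollary~\ref{c:main}(b) applies to $Q_f$ with $m=2$. Therefore
\begin{equation}\label{e:Tuynman}
PQ_fP-T_f\in h^2\cM,\qquad PQ_fP-Q_fP\in h^2\cM.
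\end{equation}
It follows that $T_f=FP+\cO(h^4)$ for some $F\in Q_f+h^2\cD$. Likewise, $T_g=GP+\cO(h^4)$ for some $G\in Q_g+h^2\cD$. Since $PF=\cO(1)$,
\[
T_fT_g=PT_fT_g=PFT_g+\cO(h^4)=PFGP+\cO(h^4),
\]
and the same holds with $f$ and $g$ exchanged. By \eqref{e:KS}, $[F,G]$ belongs to $ih^2Q_{\{f,g\}}+h^4\cD$. Using \eqref{e:Tuynman} for the function $\{f,g\}$, we conclude that
\[
[T_f,T_g]=ih^2PQ_{\{f,g\}}P+\cO(h^4)=ih^2T_{\{f,g\}}+\cO(h^4).\qedhere
\]
\end{proof}

\section{Levels of multiplicity one}\label{s:simple}

We first show that, on a level of multiplicity one, derivatives can be traded for multiplication operators.

\begin{prop}\label{p:reduction}
Suppose that $\cK_\Lambda=\{\mathbf k\}$. For any $A\in\cD$ and $N\geq1$, there are $c_0,\dots,c_{N-1}\in\cC$ such that
\[
PAP=\sum_{j=0}^{N-1}h^jPc_jP+\cO(h^N).
\]
\end{prop}

\begin{proof}
It suffices to find $c_0\in\cC$ and $A'\in\cD$ with
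\begin{equation}\label{e:step}
PAP=Pc_0P+hPA'P+\cO(h^N).
\end{equation}
Indeed, we can then repeat the step with $A'$, and after $N$ steps the remaining term is $\cO(h^N)$ by Lemma~\ref{l:bound}. By Lemma~\ref{l:algebra}(i), we may assume that $A=c\widehat w$ is elementary.

Let $\tau\in\CC$ be the coefficient of $z^{\mathbf k}$ in $wz^{\mathbf k}$. Consider the finitely many $\beta\neq\mathbf k$ such that $z^\beta$ belongs to $V_\Lambda$ or occurs in $wz^{\mathbf k}$. By the multiplicity assumption, $\Lambda_\beta\neq\Lambda$ for all of them. So there is a polynomial $q$ that vanishes at these points $\Lambda_\beta$ and for which $q(t)-1$ is divisible by $(t-\Lambda)^N$. Then $q(\cH)$ maps $V_\Lambda$ into $\CC z^{\mathbf k}$ and annihilates $(w-\tau)z^{\mathbf k}$. Hence
\[
q(\cH)(w-\tau)q(\cH)\,V_\Lambda=0.
\]
By \eqref{e:poly} and Lemma~\ref{l:algebra}(iii),
\[
q(H)(A-\tau c)q(H)=\sum_lA_lS_l+hA'',
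\]
where $A_l,S_l,A''\in\cD$ and each $S_l$ has weight less than $-\Lambda$.

Multiply this identity by $P$ on both sides. By \eqref{e:width}, $q(H)P=P+\cO(h^N)$, so the left-hand side becomes $P(A-\tau c)P+\cO(h^N)$. On the right, $PA_l=\cO(1)$, and Corollary~\ref{c:main}(d) gives $S_lP=hS_l'P+\cO(h^N)$ with $S_l'\in\cD$. We obtain \eqref{e:step} with $c_0=\tau c$ and $A'=A''+\sum_lA_lS_l'$.
\end{proof}

Uniqueness of the coefficients comes from the usual Gaussian test sections.

\begin{lem}\label{l:unique}
If $c\in C^\infty(X,\End(E))$ and $\|T_{c,p}\|\to0$ as $p\to\infty$, then $c=0$.
\end{lem}

\begin{proof}
Take $h>0$ and fix $x_0\in X$. Let $Z$ be the normal coordinates at $x_0$ determined by a frame $(e_j)$ from Section~\ref{s:algebra}. Trivialize $L$ and $E$ near $x_0$ by parallel transport along rays. Then
\[
\nabla^L=d-\frac i2\sum_{j=1}^na_j(Z_{2j-1}\,dZ_{2j}-Z_{2j}\,dZ_{2j-1})+\cO(|Z|^2).
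\]
In the variables $\zeta_j=(Z_{2j-1}+iZ_{2j})/h$, Taylor's formula gives
\[
H=\Lambda_0+\sum_{j=1}^n\Big(-2\partial_{\zeta_j}+\frac{a_j}2\bar\zeta_j\Big)\Big(2\partial_{\bar\zeta_j}+\frac{a_j}2\zeta_j\Big)+hR_h
\]
on a fixed ball $|Z|<\varepsilon$. Here $R_h$ is a differential operator in $\zeta,\bar\zeta$ of order at most two, whose coefficients are bounded by a polynomial in $|\zeta|$ independent of $h$. For $\mathbf k\in\cK_\Lambda$, the Schwartz function $\psi=\bar\zeta^{\mathbf k}\exp(-\frac14\sum_ja_j|\zeta_j|^2)$ satisfies $(H-hR_h)\psi=\Lambda\psi$.

Let $\chi(Z)$ be a cutoff supported in the ball and equal to $1$ near $0$. For $v\in E_{x_0}$, put $u_v=h^{-n}\chi(Z)\psi(\zeta)v$. Then $\|u_v\|=\cO(1)$ and $\|(H-\Lambda)u_v\|=\cO(h)$. By the spectral theorem, $Pu_v=u_v+\cO(h)$. Hence, for $v,v'\in E_{x_0}$,
\[
\langle T_{c,p}u_v,u_{v'}\rangle=\langle cu_v,u_{v'}\rangle+\cO(h)\longrightarrow\|\psi\|^2_{L^2(\CC^n)}\langle c(x_0)v,v'\rangle.
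\]
The left-hand side tends to zero, so $c(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:algebra}]
Let $\cC$ be the algebra of differential polynomials in $f,g$, and fix $N\geq1$. By Corollary~\ref{c:main}(a), $T_g=GP+\cO(h^{2N})$ for some $G\in\cD$. Proposition~\ref{p:reduction}, applied to $fG$, gives $c_j\in\cC$ such that
\[
T_fT_g=PfT_g=PfGP+\cO(h^{2N})=\sum_{j=0}^{2N-1}h^jPc_jP+\cO(h^{2N}).
\]
This holds for both signs of $h$, and neither $T_fT_g$ nor $Pc_jP$ depends on the sign. Averaging over the two signs removes the odd powers and yields \eqref{e:exp} with $C_r(f,g)=c_{2r}$.

By Lemma~\ref{l:unique} and induction on $r$, the sections $C_r(f,g)$ in \eqref{e:exp} are determined by the left-hand side. They are therefore independent of $N$ and bilinear in $(f,g)$. A bilinear differential polynomial equals its homogeneous part of degree one in $f$ and degree one in $g$, so it is a bidifferential operator.

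Comparing \eqref{e:exp} with Theorem~\ref{t:comm} and using Lemma~\ref{l:unique} again, we get $C_0(f,g)=fg$ and \eqref{e:C1}. Applied term by term, \eqref{e:exp} shows that a product of Toeplitz operators is a Toeplitz operator. Finally, the expansions of $(T_{f_1}T_{f_2})T_{f_3}$ and $T_{f_1}(T_{f_2}T_{f_3})$ have the same coefficients, which is the associativity of $\sum_r\hbar^rC_r$.
\end{proof}

\end{document}
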